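\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title{The odd chromatic index of subdivisions of odd graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is odd if it has no vertex of even degree. The odd chromatic index $\chi'_o(G)$, due to Pyber (1991), is the least number of odd subgraphs into which a graph $G$ decomposes. Petru\v{s}evski and \v{S}krekovski (2023) determined this index for every loopless subdivision of an odd graph, the hard part being a description of the graphs that need four colors. We give a short, self-contained proof of their theorem. One spanning tree construction handles the vertices of degree $2$, the parities of cycles and the cutvertices. Vertices of degree at least $5$ are handled by sliding the unique vertex of degree $2$ next to one of them, after which a single extremal choice yields the required coloring.
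\end{abstract}

\section{Introduction}

\subsection{Basic terminology}

Graphs are finite and, unless stated otherwise, loopless. Parallel edges are allowed, and two of them form a cycle of length $2$. Undefined terms are as in~\cite{BonMur08}. We write $n(G)$ for the order of $G$, $\Delta(G)$ for its maximum degree, and $d_G(v)$ for the degree of a vertex $v$. A vertex is \textit{odd} or \textit{even} according to its degree, and a graph is \textit{odd} (resp. \textit{even}) if all its vertices are. For a cycle, these two words refer to its length. A \textit{$d$-vertex} is a vertex of degree $d$, and a $1$-vertex is \textit{pendant}.

The graph obtained from $H$ by subdividing an edge $e$ once is denoted by $H*e$. For $X\subset V(G)$, we let $\partial_G(X)$ be the set of edges with exactly one end in $X$, and $G/X$ the graph obtained by deleting the edges inside $X$ and shrinking $X$ to one vertex. We call $X$ \textit{connected} if the induced subgraph $G[X]$ is.

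If $z$ is a cutvertex of a connected graph $G$, the \textit{$z$-lobes} of $G$ are the subgraphs induced by $z$ together with one component of $G-z$. A connected graph with no cutvertex is a \textit{block graph}, and it is \textit{$2$-connected} if its order is at least $3$. The \textit{blocks} of $G$ are its maximal block subgraphs. We use three standard facts. In a block graph with at least two edges, any two vertices lie on a common cycle. A $2$-connected graph is $2$-edge-connected. In a $2$-connected graph, a vertex $v$ outside a cycle $C$ is joined to $C$ by two paths that share only $v$.

\subsection{Odd edge-colorings and odd chromatic index}

An edge-coloring is \textit{odd at} a vertex $v$ if each color that appears at $v$ does so an odd number of times. It is \textit{odd away from $v$} if it is odd at all other vertices, and \textit{odd} if it is odd everywhere. The \textit{odd chromatic index} $\chi'_o(G)$ is the least $k$ such that $G$ has an odd $k$-edge-coloring, that is, one with at most $k$ colors.

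The subject began with Pyber~\cite{Pyb91}, who proved that four colors suffice for simple graphs. Parallel edges create exceptions. A \textit{Shannon triangle} consists of three pairwise adjacent vertices. Its \textit{type} lists the parities of its three edge multiplicities, with $2$ standing for even and $1$ for odd. Improving on a bound of Lu\v{z}ar, Petru\v{s}evski and \v{S}krekovski~\cite{LuzPetSkr15}, Petru\v{s}evski~\cite{Pet18} obtained the following.

\begin{theorem}[Petru\v{s}evski, 2018]
Every connected graph other than a Shannon triangle of type $(2,2,1)$ or $(2,2,2)$ is odd $4$-edge-colorable.
\end{theorem}

Liu, Petru\v{s}evski and Yang~\cite{LiuPetYan24} later showed that the fourth color is needed on at most one edge, as conjectured in~\cite{PetSkr21}. Kano, Katona and Varga~\cite{KanKatVar18} characterized the odd $2$-edge-colorable graphs. The difficulty in finding $\chi'_o$ therefore lies in telling $3$ from $4$. Atanasov, Petru\v{s}evski and \v{S}krekovski~\cite{AtaPetSkr16} did this for subcubic graphs.

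\begin{theorem}[Atanasov et al., 2016]
A connected graph $G$ with $\Delta(G)\leq3$ has $\chi'_o(G)=4$ if and only if $G=H*e$ for a cubic bipartite graph $H$ and an edge $e$ of $H$.
\end{theorem}

Petru\v{s}evski and \v{S}krekovski~\cite{PetSkr23} extended this to all loopless subdivisions of odd graphs. Their result appears as Theorem~\ref{main} at the end of Section~4, and our purpose is to prove it more simply. None of the results quoted above is used. We work in the class $\mathcal{S}$ of graphs in which every degree is odd or equal to $2$. Its connected members are the connected graphs treated in~\cite{PetSkr23} together with the cycles, which are convenient to include for induction.

We keep the outline of~\cite{PetSkr23}: pass to blocks, split along $2$-edge cuts, and exclude large degrees. The gluing argument, the fan argument for bipartiteness and the use of two cycles meeting in one vertex also come from there. What changes is the treatment of the three long steps of that proof, which we number as in its arXiv version.
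\begin{itemize}
\item The iterated exchange of co-forests in \cite[Proposition~3.2]{PetSkr23} is replaced by one $T$-join in a suitable spanning tree (Proposition~\ref{tree}).
\item The four claims about cutvertices in \cite[Proposition~3.5]{PetSkr23} are replaced by the same construction and a permutation of colors (Proposition~\ref{cut}).
\item The analysis of paths, parallel edges and chains of $5$-vertices along a cycle in \cite[Lemma~4.2]{PetSkr23} is not needed. The $2$-vertex can be moved past any $3$-vertex (Lemma~\ref{slide}), so it suffices to examine one large vertex adjacent to it (Lemma~\ref{large}).
\end{itemize}

Section~2 collects some elementary tools. Section~3 reduces the problem to well-connected graphs, and Section~4 completes the proof. Section~5 comments on larger even degrees.

\section{Preliminaries}

For $T\subseteq V(G)$, a \textit{$T$-join} is a spanning subgraph of $G$ whose set of odd vertices is $T$. If $G$ is connected and $|T|$ is even, then a $T$-join exists: pair up the vertices of $T$, join each pair by a path, and keep the edges used an odd number of times.

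\begin{proposition}
\label{join}
Let $F$ be a connected graph in which every vertex is even or pendant. If $F$ has a pendant vertex or has even order, then $\chi'_o(F)\leq2$.
\end{proposition}

\begin{proof}
Let $T=V(F)$ if $n(F)$ is even, and otherwise let $T$ be $V(F)$ without one pendant vertex. Use one color on a $T$-join and another on the remaining edges. At each even vertex both colors appear an odd number of times, and at a pendant vertex there is nothing to check.
\end{proof}

As is customary for Tait colorings, we take our three colors $a,b,c$ to be the nonzero elements of the group $\mathbb{Z}_2\times\mathbb{Z}_2$. Given a $3$-edge-coloring, let $\sigma(z)$ be the sum of the colors of the edges at $z$. Then $\sigma(z)=0$ exactly when the three colors appear at $z$ with the same parity. Consequently:
\begin{enumerate}
\item[$(1)$] if $z$ is an odd vertex and $\sigma(z)=0$, then the coloring is odd at $z$;
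\item[$(2)$] if $z$ is a $2$-vertex, then the coloring is odd at $z$ if and only if $\sigma(z)\neq0$;
\item[$(3)$] if $\sigma(z)\neq0$, then by permuting the colors we can give $\sigma(z)$ any nonzero value.
\end{enumerate}

\section{Subdivisions of odd graphs}

Let $\mathcal{S}_4$ consist of the members of $\mathcal{S}$ that are not odd $3$-edge-colorable; Corollary~\ref{four} will justify the notation. Our main tool in this section is a variant of Pyber's idea~\cite{Pyb91} of spending two colors on a forest and a third on all other edges.

\begin{proposition}
\label{tree}
Let $L$ be a connected graph with $n(L)\geq2$, and let $z$ be a vertex such that $L-z$ is connected and every other vertex of $L$ is odd or a $2$-vertex. Then $L$ has a $3$-edge-coloring that is odd away from $z$. It can be chosen with $\sigma(z)\neq0$, except possibly when $d_L(z)=2$ and every cycle through $z$ is odd and contains no other $2$-vertex of $L$.
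\end{proposition}

\begin{proof}
Put $d=d_L(z)$, and let $D$ be the set of $2$-vertices of $L$ other than $z$. Suppose we have a spanning tree $S$ of $L-z$ and a set $R$ of at most two edges at $z$ such that
\begin{center}
$|R|\equiv|D|\pmod 2$, and the cycle of $S+R$, if any, is even or meets $D$.
\end{center}
We first show how such a pair yields a coloring.

Let $U$ be the set of vertices of $S$ incident with exactly one edge of $R$. Since $|U|\equiv|R|\pmod 2$, the symmetric difference $D\oplus U$ has even size. Form $F$ by adding $z$ and $R$ to a $(D\oplus U)$-join of $S$. In $F$, the vertices of $D$ are pendant, $z$ has degree at most $2$, and all other vertices are even. A nontrivial component of $F$ with no pendant vertex must be the cycle of $S+R$. It then avoids $D$, and so has even order. By Proposition~\ref{join}, $F$ has an odd edge-coloring with colors $a,b$. Give color $c$ to the remaining edges of $L$. Each vertex other than $z$ has degrees of opposite parity in $L$ and in $F$, so the coloring is odd away from $z$.

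It remains to choose $S$ and $R$. If $|D|$ is odd, take any $S$ and any single edge at $z$. Then $\sigma(z)\in\{a,b\}$. If $|D|$ is even, take any $S$ and $R=\emptyset$. This gives a coloring that is odd away from $z$, with $\sigma(z)=c$ when $d$ is odd.

Finally, let both $|D|$ and $d$ be even. Any admissible pair with $|R|=2$ gives $\sigma(z)=a+b+(d-2)c=c$. If $d\geq4$, take any $S$, and let $R$ consist of two edges at $z$ that end in the same class of the bipartition of $S$. If $d=2$ and some cycle $C$ through $z$ is even or meets $D$, extend the path $C-z$ to a spanning tree $S$ of $L-z$, and let $R$ consist of both edges at $z$.
\end{proof}

\begin{corollary}
\label{block}
Let $G\in\mathcal{S}_4$ be a block graph. Then $G$ is $2$-connected and has exactly one $2$-vertex $v$, and a cycle of $G$ is odd if and only if it passes through $v$. Hence $G=H*e$ for a bipartite odd block graph $H$.
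\end{corollary}

\begin{proof}
Since $G$ is not odd, it has a $2$-vertex $v$. By Proposition~\ref{tree} and $(2)$, every cycle through $v$ is odd and contains no other $2$-vertex. Every vertex lies on such a cycle, so $v$ is the only $2$-vertex and $n(G)\geq3$. If an odd cycle $C$ avoided $v$, then two paths from $v$ to $C$ sharing only $v$, completed by either arc of $C$, would give cycles of both parities through $v$. To obtain $H$, replace $v$ by an edge $e$ joining its two neighbors.
\end{proof}

Two colors are easy to deal with. The next argument is a special case of the approach in~\cite{KanKatVar18}.

\begin{proposition}
\label{two}
A graph $G\in\mathcal{S}$ has $\chi'_o(G)\leq2$ if and only if every cycle contains an even number of $2$-vertices of $G$.
\end{proposition}

\begin{proof}
A $2$-edge-coloring of $G$ is odd precisely when one color appears at each odd vertex and two appear at each $2$-vertex. Split every $2$-vertex into two pendant copies, and call the resulting components \textit{pieces}. Let $M$ be the graph, possibly with loops, whose vertices are the pieces and in which each $2$-vertex of $G$ gives an edge joining the pieces of its two copies. Then $\chi'_o(G)\leq2$ if and only if $M$ is bipartite. A cycle of $G$ containing exactly $k$ of the $2$-vertices gives a closed walk of length $k$ in $M$. Conversely, as the pieces are connected, a cycle of length $k\geq1$ in $M$ gives a cycle of $G$ containing exactly $k$ of the $2$-vertices.
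\end{proof}

We turn to cutvertices.

\begin{proposition}
\label{cut}
Let $G\in\mathcal{S}$ be connected.
\begin{itemize}
\item[$(i)$] If $G\in\mathcal{S}_4$, then $G$ has exactly one $2$-vertex, and it lies on a cycle.
\item[$(ii)$] If $z$ is a cutvertex of $G$, then $G\in\mathcal{S}_4$ if and only if all $z$-lobes belong to $\mathcal{S}_4$ and $z$ has odd degree in exactly one of them.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $n(G)$. Corollary~\ref{block} covers block graphs, so let $z$ be a cutvertex, with lobes $L_0,\ldots,L_k$.

Assume $G\in\mathcal{S}_4$. By Proposition~\ref{tree}, each lobe has a $3$-edge-coloring that is odd away from $z$. Call the lobe \textit{flexible} if it has one with $\sigma(z)\neq0$. Suppose two lobes are flexible. Every element of $\mathbb{Z}_2\times\mathbb{Z}_2$ is a sum of two nonzero elements, so by $(3)$ we can combine colorings of the lobes to give $\sigma(z)$ any value in $G$. By $(1)$ or $(2)$, some value makes the coloring odd at $z$, a contradiction.

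We may thus assume that none of $L_1,\ldots,L_k$ is flexible. For $i\geq1$, Proposition~\ref{tree} gives $d_{L_i}(z)=2$, and then $L_i\in\mathcal{S}_4$ by $(2)$. By induction, $z$ is the only $2$-vertex of $L_i$. The degree $d_G(z)=d_{L_0}(z)+2k$ exceeds $2$ and is therefore odd. Hence $d_{L_0}(z)$ is odd and $L_0\in\mathcal{S}$. An odd $3$-edge-coloring of $L_0$ would extend to $G$ by giving all other edges one color that already appears at $z$. So $L_0\in\mathcal{S}_4$, which proves the forward implication in $(ii)$. As $G$ and $L_0$ have the same $2$-vertices, $(i)$ follows by induction.

Conversely, let all lobes belong to $\mathcal{S}_4$, with $d_{L_0}(z)$ odd and $d_{L_i}(z)=2$ for $i\geq1$. In an odd $3$-edge-coloring of $G$, the two edges of $L_i$ at $z$ would have equal colors for each $i\geq1$, since $L_i\in\mathcal{S}_4$. The restriction to $L_0$ would then be odd, which is impossible.
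\end{proof}

\begin{corollary}
\label{four}
Every connected graph $G\in\mathcal{S}$ has $\chi'_o(G)\leq4$. Equality holds if and only if all blocks of $G$ belong to $\mathcal{S}_4$ and each cutvertex has odd degree in exactly one block.
\end{corollary}

\begin{proof}
If $G\in\mathcal{S}_4$, properly color a cycle through its only $2$-vertex with at most three colors, and use a fourth color on all other edges. This coloring is odd.

The second assertion is trivial for block graphs, so let $z$ be a cutvertex. The blocks of $G$ are those of its $z$-lobes, the cutvertices of $G$ other than $z$ are those of the lobes, and $z$ lies in exactly one block of each lobe. Hence $G$ satisfies the stated condition if and only if every lobe satisfies it and $z$ has odd degree in exactly one lobe. A lobe satisfying the condition belongs to $\mathcal{S}$, so the assertion follows from Proposition~\ref{cut}$(ii)$ by induction on $n(G)$.
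\end{proof}

Next we recall an operation from~\cite{PetSkr23}. Let $G',G''\in\mathcal{S}$ be disjoint graphs with exactly one $2$-vertex each. Choose any edge $x_1x_2$ of $G'$, and let $v''y_1,v''y_2$ be the edges at the $2$-vertex $v''$ of $G''$, in either order. To \textit{glue} $G'$ and $G''$ is to delete the edge $x_1x_2$ and the vertex $v''$, and to add the edges $x_1y_1$ and $x_2y_2$. The surviving vertices keep their degrees, so the result is again a member of $\mathcal{S}$ with exactly one $2$-vertex.

\begin{proposition}
\label{glue}
Gluing two members of $\mathcal{S}_4$ produces a member of $\mathcal{S}_4$. Conversely, let $G=H*e\in\mathcal{S}_4$ be a block graph such that $H$ is not $3$-edge-connected. Then $G$ arises by gluing two block graphs of smaller order from $\mathcal{S}_4$.
\end{proposition}

\begin{proof}
An odd $3$-edge-coloring of the glued graph yields one of $G'$ if $x_1y_1$ and $x_2y_2$ have equal colors, and one of $G''$ otherwise. This proves the first assertion.

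For the second, recall from Corollary~\ref{block} that $H$ is odd and $G$ is $2$-connected. Take an edge cut of $H$ with at most two edges, and let $Y$ be a side of it that does not contain both ends of $e$. Put $X=V(G)\setminus Y$. Then $|\partial_G(Y)|=2$. The set $X$ contains the $2$-vertex and at least one more vertex, and $|Y|\geq2$ because the vertices of $Y$ are odd. By $2$-connectedness, $X$ and $Y$ are connected, and $\partial_G(Y)=\{x_1y_1,x_2y_2\}$ with distinct $x_1,x_2\in X$ and distinct $y_1,y_2\in Y$.

Both $G/X$ and $G/Y$ are block graphs: deleting the new vertex leaves $G[Y]$ or $G[X]$, and deleting an old vertex $u$ leaves a contraction of $G-u$. Let $G''=G/X$, and let $G'$ be $G[X]$ with a new edge $f=x_1x_2$, so that $G'*f=G/Y$. Then $G'$ and $G''$ are block graphs of smaller order, and gluing them gives $G$.

An odd $3$-edge-coloring of $G'$ would yield one of $G$, by using the color of $f$ on all edges that meet $Y$. So $G'\in\mathcal{S}_4$. Suppose $G/X$ has an odd $3$-edge-coloring. So does $G/Y$, by Corollary~\ref{block}, as it has two $2$-vertices. Both colorings give different colors to the two edges of $\partial_G(Y)$. After a permutation of colors they agree on these edges and combine into an odd $3$-edge-coloring of $G$. This contradiction shows that $G''\in\mathcal{S}_4$.
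\end{proof}

\section{Characterization of $\mathcal{S}_4$}

Following~\cite{PetSkr23}, let $\mathcal{F}$ be the smallest family of graphs that
\begin{itemize}
\item[$(a)$] contains the Shannon triangles of type $(2,1,1)$ with minimum degree $2$;
\item[$(b)$] contains $H*e$ whenever $H$ is a $3$-edge-connected cubic bipartite graph with $n(H)\geq4$ and $e\in E(H)$;
\item[$(c)$] is closed under gluing.
\end{itemize}

\begin{theorem}
\label{family}
A block graph belongs to $\mathcal{S}_4$ if and only if it belongs to $\mathcal{F}$.
\end{theorem}

The proof rests on two lemmas. For an odd graph $H$, we view an odd $3$-edge-coloring of $H*e$ as a coloring of the half-edges of $H$ that is odd at every vertex, and in which $e$ is the only edge whose halves differ. At $3$-vertices it helps to rename the colors as the elements of $\mathbb{Z}_3$. Three such elements sum to $0$ exactly when they are all equal or all distinct, so:
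\begin{enumerate}
\item[$(4)$] a coloring by $\mathbb{Z}_3$ is odd at a $3$-vertex if and only if the three colors there sum to $0$.
\end{enumerate}

\begin{lemma}
\label{slide}
Let $e,f$ be two edges at a $3$-vertex $x$ of an odd graph $H$. Then $H*e$ is odd $3$-edge-colorable if and only if $H*f$ is.
\end{lemma}

\begin{proof}
Take an odd edge-coloring of $H*e$ by $\mathbb{Z}_3$. To the half of $e$ at $x$, add the element $t\neq0$ that makes it agree with the other half. Subtract $t$ from the half of $f$ at $x$. By $(4)$ the coloring is still odd at $x$, and now $f$ is the only edge whose halves differ. The converse follows by symmetry.
\end{proof}

\begin{lemma}
\label{large}
Let $H$ be a $2$-connected, $3$-edge-connected odd graph with $\Delta(H)\geq5$. Then $\chi'_o(H*e)\leq3$ for every edge $e$ of $H$.
\end{lemma}

\begin{proof}
Take a shortest path from the ends of $e$ to the set of vertices of degree at least $5$. All its vertices but the last are $3$-vertices. By applying Lemma~\ref{slide} along this path, we may assume that $e$ has an end $z$ of degree $d\geq5$.

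Let $G=H*e$ and let $v$ be its $2$-vertex, so that $v$ is adjacent to $z$. Suppose that $G\in\mathcal{S}_4$. By Corollary~\ref{block}, the odd cycles of $G$ are exactly the cycles through $v$. Our first claim is the observation on `forbidden cycle pairs' from~\cite{PetSkr23}.

\bigskip
\noindent\textbf{Claim 1.} \textit{A cycle through $v$ and a cycle avoiding $v$ never have exactly one common vertex.}

\medskip
\noindent The union of two such cycles would be a connected even graph of even order. Color it with two colors by Proposition~\ref{join}, and use a third color on the rest of $G$. Since all vertices except $v$ are odd, this coloring is odd, a contradiction.\hfill$\diamond$

\bigskip
For a vertex set $U$ and a vertex $x\notin U$, let $m(U,x)$ count the edges of $G$ between $U$ and $x$. If $U$ is connected and $m(U,x)\geq2$, then any two of these edges lie on a cycle of $G[U\cup\{x\}]$.

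Partition $V(G)\setminus\{z\}$ into connected sets $A$ and $B$ such that
\[
v\in A,\qquad m(B,z)\geq2,\qquad\text{and, subject to this, $|B|$ is minimum.}
\]
Such a partition exists: since $H-z$ is connected, $A=\{v\}$ meets the first two requirements. If $m(A,z)\geq2$, then a cycle through the edge $zv$ in $G[A\cup\{z\}]$ and a cycle through $z$ in $G[B\cup\{z\}]$ contradict Claim~1. Therefore
\[
m(A,z)=1\qquad\text{and}\qquad m(B,z)=d-1\geq4.
\]

\medskip
\noindent\textbf{Claim 2.} \textit{$B$ is a single vertex.}

\medskip
\noindent Let $N$ be the set of vertices of $B$ that have a neighbor in $A$. It is nonempty, as $G-z$ is connected. If $y\in N$ and $K$ is the vertex set of a component of $G[B]-y$, then $B\setminus K$ is connected, and so is $A\cup(B\setminus K)$. The minimality of $B$ thus gives
\begin{equation}
\label{small}
m(K,z)\leq1\quad\text{for all such $y$ and $K$.}
\end{equation}

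Suppose $|B|\geq2$, and fix such $y$ and $K$. Then $m(B\setminus K,z)\geq3$. If $K$ contained a vertex $y'\in N$, the connected set $B\setminus K$ would lie in one component of $G[B]-y'$, contrary to~\eqref{small} for $y'$. Hence every edge leaving $K$ ends at $y$ or $z$. There are at least three such edges, because $H$ is $3$-edge-connected. So $m(K,y)\geq2$, and $G[K\cup\{y\}]$ has a cycle through $y$.

A second cycle goes from $z$ to $v$, then inside $A$ to a neighbor of $y$, then to $y$, then inside $B\setminus K$ to a neighbor of $z$, and back to $z$. (The paths inside $A$ and $B\setminus K$ may be trivial.) The two cycles share only $y$, contradicting Claim~1.\hfill$\diamond$

\bigskip
So $B=\{y\}$, and $y$ is joined to $z$ by $d-1$ parallel edges. The set $A'=A\setminus\{v\}=V(H)\setminus\{y,z\}$ is nonempty, and it is connected because $v$ is pendant in $G[A]$. At least three edges leave $A'$. One of them ends at $v$ and none at $z$, so $m(A',y)\geq2$. Hence $G[A'\cup\{y\}]$ has a cycle $C$ through $y$, which is even since it avoids $v$.

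Color $C$ alternately with $a$ and $b$, color all edges at $z$ with $a$, and color the remaining edges with $c$. At $y$, the three colors appear $d$, $1$ and $d_G(y)-d-1$ times, and these numbers are odd. At any other vertex $x$ of $C$ they appear $1$, $1$ and $d_G(x)-2$ times. The edges at $v$ have colors $a$ and $c$. Every remaining vertex is odd and meets only one color. The coloring is therefore odd, contradicting $G\in\mathcal{S}_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{family}]
We first show that $\mathcal{F}\subseteq\mathcal{S}_4$. An odd graph has even order, so in an odd edge-coloring of a Shannon triangle each color class consists of an odd number of parallel edges. A graph from $(a)$ thus needs at least $2+1+1$ colors.

For a graph $H*e$ from $(b)$ we use double counting, as in~\cite{AtaPetSkr16}. Suppose it has an odd edge-coloring by $\mathbb{Z}_3$. By $(4)$, the colors of the half-edges at either class of the bipartition of $H$ sum to $0$. Each edge other than $e$ contributes equally to the two sums. So the halves of $e$ have the same color, a contradiction. Finally, gluing preserves membership in $\mathcal{S}_4$ by Proposition~\ref{glue}.

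Conversely, let $G\in\mathcal{S}_4$ be a block graph. We show that $G\in\mathcal{F}$ by induction on $n(G)$. By Corollary~\ref{block}, $G=H*e$ for a bipartite odd block graph $H$. If $H$ is not $3$-edge-connected, then $G\in\mathcal{F}$ by Proposition~\ref{glue}, induction and $(c)$. So let $H$ be $3$-edge-connected. If $n(H)=2$, then $H$ consists of an odd number, at least $3$, of parallel edges, and $G$ is as in $(a)$. Otherwise $n(H)\geq4$ and $H$ is $2$-connected. By Lemma~\ref{large} it is cubic, and $G$ is as in $(b)$.
\end{proof}

We can now state and prove the theorem of~\cite{PetSkr23} in full.

\begin{theorem}[Petru\v{s}evski and \v{S}krekovski, 2023]
\label{main}
For every connected graph $G\in\mathcal{S}$,
\[
\chi'_o(G)=
\begin{cases}
1 & \text{if $G$ is odd;}\\[2pt]
2 & \text{if $G$ has $2$-vertices and each cycle contains}\\
  & \text{an even number of them;}\\[2pt]
4 & \text{if all blocks of $G$ belong to $\mathcal{F}$ and each cutvertex}\\
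  & \text{has odd degree in exactly one block;}\\[2pt]
3 & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
The graph $G$ has an edge, and one color suffices exactly when $G$ is odd. Proposition~\ref{two} then identifies the graphs with $\chi'_o(G)=2$. Corollary~\ref{four} and Theorem~\ref{family} show that $\chi'_o(G)\leq4$ and identify the graphs for which equality holds. All remaining graphs have $\chi'_o(G)=3$.
\end{proof}

\section{Further work}

Among the problems raised in~\cite{PetSkr23}, the following is closest to Theorem~\ref{main}.

\begin{question}[Petru\v{s}evski and \v{S}krekovski]
Can odd $3$-edge-colorability be tested in polynomial time for graphs whose even degrees are at most $4$?
\end{question}

Our proof shows two obstacles to admitting $4$-vertices. First, in Proposition~\ref{tree} a $4$-vertex may receive degree $3$ in $F$, and then Proposition~\ref{join} does not apply. Second, fact $(2)$ fails at a $4$-vertex, since the colors $a,b,c,c$ have nonzero sum. On the other hand, the recoloring in Lemma~\ref{slide} takes place at a single $3$-vertex and works whatever the other degrees are, so it remains available in this wider class.

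\end{document}
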